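# Three curves suffice: sharp criteria for limits of planar Sobolev homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell, Pratelli and Radici proved that the non-crossing condition, which characterises Sobolev limits of planar diffeomorphisms, can be tested on single curves when $\det Du>0$ a.e. We determine how many curves are needed with no hypothesis on the Jacobian: exactly three in $W^{1,p}$ for $1\le p<2$, and one for $p\ge2$. We also weaken the Jacobian hypothesis under which one curve suffices, and characterise the limits by an identity between winding numbers. This identity answers a question of De Philippis and Pratelli about maps with connected, non-separating fibres.

## 1. Known and new results

Let $Q=[-1,1]^2$, with interior $Q^\circ$. Unless stated otherwise, $u\in W^{1,1}(Q;Q)$ equals the identity on $\partial Q$ and is continuous at every point outside a fixed set $N\subset Q$ with $\mathcal H^1(N)=0$. We extend $u$ by the identity to $\mathbb R^2=\mathbb C$.

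Call $u$ *approximable* on a compact set $K\subset Q\setminus N$ if $u|_K$ is a uniform limit of continuous injections $K\to Q$ fixing $K\cap\partial Q$ pointwise.

We say that $u$ is $\mathrm{NC}_k$ if it is approximable on every union of at most $k$ injective Lipschitz curves in $Q\setminus N$ such that any two are disjoint or meet in a single point with non-parallel tangents, these points being distinct. The *non-crossing* condition NC of [DP] is $\mathrm{NC}_k$ for all $k$. The condition NCL of [CPR] is $\mathrm{NC}_1$.

### Previous results

* De Philippis and Pratelli [DP, Theorems A and B] proved that, for $1\le p<\infty$, a $W^{1,p}$ map is a strong (equivalently, weak) limit of diffeomorphisms of $Q$ fixing $\partial Q$ if and only if it has an NC representative. They also showed that the INV condition of Müller and Spector is not sufficient. For $p\ge2$ the limits are the monotone Sobolev maps, by Iwaniec and Onninen [IO].
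* Campbell, Pratelli and Radici [CPR, Theorem 4.1] proved that NCL implies NC if $\det Du>0$ a.e. They showed that the implication fails in general for $p<2$.
* Campbell [C] gave three further characterisations, in terms of the existence of auxiliary monotone maps, Jordan domains or curves. His "three-curve condition" concerns $u^{-1}$ and is different from $\mathrm{NC}_3$.

To my knowledge, no fixed $k$ was known for which $\mathrm{NC}_k$ implies NC.

### New results

Write $\operatorname{wind}$ for the winding number about $0$.

**Theorem A.** *The following are equivalent.*

* (a) *$u$ is NC.*
* (b) *$u$ is $\mathrm{NC}_3$.*
* (c) *For all loops $\alpha,\beta:S^1\to\mathbb R^2\setminus N$ with $u(\alpha(t))\ne u(\beta(t))$ for every $t$,*
$$\operatorname{wind}(u\circ\alpha-u\circ\beta)=\operatorname{wind}(\alpha-\beta).$$
* (d) *On each compact $K\subset Q\setminus N$, the map $u$ is a uniform limit of homeomorphisms of $Q$ fixing $\partial Q$ pointwise.*

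For constant $\beta$, condition (c) is a degree form of INV. So INV becomes sufficient once both points are allowed to move.

**Theorem B.** *NCL implies NC under each of the following hypotheses:*

* (i) *$Du=0$ a.e. on every open set on which $\det Du=0$ a.e.;*
* (ii) *$u$ is continuous;*
* (iii) *$u\in W^{1,2}$.*

*On the other hand, there is a map in $\bigcap_{p<2}W^{1,p}$, with a single discontinuity, that is $\mathrm{NC}_2$ but not NC.*

Hence the least $k$ for which $\mathrm{NC}_k$ characterises the $W^{1,p}$ closure of the diffeomorphisms is **three for $1\le p<2$ and one for $p\ge2$**. Case (i) contains the theorem of [CPR]. It also covers all maps of finite distortion, and all maps for which $\{\det Du\neq0\}$ has positive measure in every disc in $Q$.

For the last result, recall the generalised image $u_{\rm multi}(P)$ of [DP, Definition 2.3]. Take Lipschitz open sets $D_n\ni P$ shrinking to $P$, with $u$ continuous on $\partial D_n$. Then $u_{\rm multi}(P)$ consists of all limits of points $q_n$ that lie on $u(\partial D_n)$ or have non-zero degree with respect to it. Put $F_q=\{P:q\in u_{\rm multi}(P)\}$.

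**Theorem C.** *Let $1\le p<\infty$, and let $u\in W^{1,p}(Q;Q)$ be precisely represented and equal to the identity on $\partial Q$. No continuity is assumed. Suppose that, for every $q\in Q$, the set $F_q$ is closed, connected, and does not disconnect the plane. Then $u$ is a strong $W^{1,p}$ limit of diffeomorphisms of $Q$ fixing $\partial Q$.*

In particular this applies when the closed connected sets $F_q$ do not disconnect $Q$. That answers the question raised in [DP, §1.3] and recorded as open in [C, §1].

### Ideas used from elsewhere

The core of the paper is a result on graphs, Proposition 3. Its proof uses a variant of the derivative of a graph map. This was introduced by Minc [M] and developed by M. Skopenkov [S] and Fulek–Kynčl [FK]; see also [AFT]. Obstructions formed from pairs of points go back to van Kampen; see [RS] for approximation problems. Lemma 4 uses the cap–cup obstruction of [F]. Dubois [D] obtains obstructions of bounded complexity for the different problem of removing crossings by a homotopy. No theorem from these papers is assumed.

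## 2. Preliminaries

Since $\mathcal H^1(N)=0$, almost every line in a given direction misses $N$, and so does almost every line through a given point outside $N$. A polygonal graph can therefore be moved off $N$ by an arbitrarily small perturbation, keeping fixed any subgraph that already misses $N$. Moreover, a small perturbation of a graph that misses $N$ changes the values of $u$ on it uniformly little. We use these facts freely.

Suppose $u$ is approximable on a polygonal graph meeting $\partial Q$ in a finite set $B$. We may take the approximations to send all points outside $B$ into $Q^\circ$: compose with $x\mapsto(1-\eta\min\{1,\operatorname{dist}(x,B)\})x$ for small $\eta$. By the usual polygonal approximation of plane graphs, we may also take them piecewise linear. Embeddings of graphs below are piecewise linear.

A *grid* is a finite union of horizontal and vertical segments crossing $Q^\circ$ from side to side, at least one of each kind, which miss $N$ and on which $u$ is absolutely continuous. Almost every such segment is allowed.

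**Lemma 1.** *If $u$ is approximable on every grid, then (d) holds, and hence $u$ is NC.*

*Proof.* Given $K$ and $\varepsilon$, take a grid so fine that $\operatorname{osc}_Ru<\varepsilon$ on each closed cell $R$ meeting $K$. Take an embedding of the grid within $\varepsilon$ of $u$, as above, and extend it by the identity on $\partial Q$. Apply the Schoenflies theorem first to the horizontal segments and then to the vertical pieces between them. This extends the embedding to a homeomorphism $\varphi$ of $Q$.

If $x\in K\cap R$, then $\varphi(\partial R)$ lies in the disc $B(u(x),2\varepsilon)$. Hence so does $\varphi(R)$. ∎

## 3. Maps of graphs

### Drawings

Graphs are finite and carry a cyclic order of the edge-ends at each vertex. For plane graphs this is the counterclockwise order. A graph is *simple* if it has no loops or multiple edges. A *map* of graphs sends vertices to vertices, and either collapses an edge to a vertex or maps it linearly onto an edge.

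Let $\Sigma(H)$ be a regular neighbourhood of a plane graph $H$. Cut it across each edge $A$, at the midpoint $m_A$, by an arc called the *gate* of $A$. The pieces are discs $D_w$, one for each vertex $w$, called *rooms*.

A *drawing* of $f:G\to H$ is an embedding of $G$ in the interior of $\Sigma(H)$ such that:

* cyclic orders are preserved, and each vertex $x$ lies inside $D_{f(x)}$;
* collapsed edges meet no gate;
* every other edge $e$ meets the gates exactly once, crossing the gate of $f(e)$ in the direction given by $f$.

If a drawing exists, $f$ is *drawable*. Thickening a drawing shows that compositions of drawable maps are drawable. Shrinking $\Sigma(H)$ onto $H$ shows that a drawable map is a uniform limit of embeddings preserving cyclic orders.

### Obstructions

A *test graph* $T$ is a simple graph of one of the following three topological types. For each type we specify which embeddings in the plane are *proper*.

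1. A *cross*, that is, a star with four legs. Proper embeddings preserve the cyclic order of the legs.
2. Two disjoint *triods* (stars with three legs). All embeddings are proper.
3. A *pierced circle*, that is, a circle crossed at one point by an arc. Proper embeddings put the two legs on opposite sides of the circle.

Let $g:T\to\mathbb R^2$ be continuous, and let $\lambda=(s,t)$ be a loop in $\{(s,t)\in T^2:g(s)\ne g(t)\}$. Put $W(g,\lambda)=\operatorname{wind}(g\circ s-g\circ t)$.

Call $g$ *obstructed* if there are finitely many such loops $\lambda_i$ for which no proper embedding $v$ satisfies $W(v,\lambda_i)=W(g,\lambda_i)$ for all $i$. This is an open condition in the uniform norm. In particular, an obstructed map is not a uniform limit of proper embeddings.

We use three elementary computations.

* If embedded arcs $I,J$ cross once, the *square loop* $\partial(I\times J)$ has $W=\pm1$.
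* In an embedded triod with leaves $1,2,3$, move one point at a time through $(1,2),(3,2),(3,1),(2,1),(2,3),(1,3),(1,2)$. This *hexagon loop* has $W=\pm1$, and the sign changes with the cyclic order of the legs.
* If $s$ and $t$ stay in two disjoint trees, then $W=0$ for every embedding.

**Lemma 2.** *Let $g:T\to H$ be a map of simple graphs. Every loop in $\{g(s)\ne g(t)\}$ is homotopic in that set to a loop made of steps of the following kind: one point rests at a vertex $t$, while the other traverses an edge whose image misses $g(t)$.*

*Proof.* Let $a_w,b_w$ be the barycentric coordinates of $g(s),g(t)$, and let $\mu_w=\min(a_w,b_w)$. Then $\sum\mu_w<1$. For $0\le\theta\le1$, multiply the non-zero barycentric coordinates of $s$ at vertices over $w$ by $1-\theta\mu_w/a_w$, and those of $t$ by $1-\theta\mu_w/b_w$. Then renormalise.

This deformation is continuous and keeps $g(s)\ne g(t)$. It ends in the union of the products of cells with disjoint images. Now push the loop into the 1-skeleton of that union. ∎

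One more notion is needed to handle the boundary condition. A vertex $w$ of $H$ is *plain* for $f:G\to H$ if $f^{-1}(w)$ is a tree, and the other edges meeting this tree are mapped injectively, and in the correct cyclic order, to edges at $w$.

A *witness* for $f$ is a drawable map $r:T\to G$ from a test graph such that $f\circ r$ is obstructed, is non-constant on each component of $T$, and sends no vertex other than a leaf to a plain vertex.

**Proposition 3.** *Let $G$ be a connected plane graph and $H$ a simple plane graph. If $f:G\to H$ has no witness, then $f$ is drawable.*

*Proof.* In constructing witnesses we may also use a triod, two disjoint arcs or a circle, because adding collapsed legs turns these into test graphs.

**Step 1. Reduction.** Contract a collapsed edge $e$ that is not a loop. A drawing of the resulting map gives a drawing of $f$, by splitting a vertex.

A witness for the resulting map also gives one for $f$. Indeed, $\Sigma(G/e)$ is $\Sigma(G)$ with one gate forgotten. Draw the witness there, shorten the legs ending over plain vertices so that they stop just past their last gate, and subdivide $T$ according to its crossings with the forgotten gate. Each original cell of $T$ keeps its image in $H$, so the obstruction persists by Lemma 2.

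We may thus assume that all collapsed edges are loops. Suppose such a loop has non-collapsed edges attached on both sides. It then gives a pierced circle whose circle is collapsed by $f$. Let $s$ run round the circle while $t$ rests at either leaf. Both winding numbers vanish, whereas for a proper embedding one of them is $\pm1$. This would be a witness.

So each collapsed loop has a side on which only collapsed loops are attached. By planarity, an innermost one has consecutive ends. Delete it. This creates no witness, and the loop can be reinserted in any drawing.

Repeat this, and finally replace $H$ by $f(G)$. We obtain a *reduced* map, meaning one that is surjective and collapses no edge. It has no witness, and its drawability implies that of $f$.

For reduced $f$, let $c_0(f)$ be the number of unordered pairs of distinct vertices with the same image. Let $c_1(f)$ be the corresponding number for edges. We use induction on $c_0+c_1$, and may assume that $G$ has an edge.

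**Step 2. Local structure.** For a vertex $x$ of $G$, let $S(x)$ be the set of images of the edges at $x$. It is cyclically ordered at $f(x)$. We claim:

* **(L1)** The edges at $x$ with a given image form a consecutive block, and the blocks occur in the cyclic order of $S(x)$.
* **(L2)** If $x\ne y$ and $f(x)=f(y)$, then $|S(x)\cap S(y)|\le2$. Also, there are no four distinct edges $A,B,C,D$ in cyclic order with $A,C\in S(x)$ and $B,D\in S(y)$.

Both are trivial over plain vertices. Elsewhere, a failure gives a witness made of edges at $x$ and $y$, as follows.

If a block is not consecutive, four edges at $x$ have images $A,B,A,C$ in cyclic order, with $B,C\neq A$. The square loop of this cross has $W=0$ in the image, since the first arc can be contracted within $A$ with its ends fixed. Proper embeddings give $\pm1$. If the blocks are wrongly ordered, then three of them are, and the hexagon loop has the wrong sign.

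If $S(x)$ and $S(y)$ share three edges, use the hexagon loop with $s$ in a triod at $x$ and $t$ in a triod at $y$. If they alternate, use the square loop of an arc through $x$ and an arc through $y$. In both cases the image has $W=\pm1$, while embeddings give $0$. This proves the claim.

From (L2) we deduce:

* **(L3)** If moreover $|S(x)|\ge3$, then $S(y)$ lies in a single closed interval between consecutive elements of $S(x)$.

Indeed, if $S(y)\not\subset S(x)$, this is non-alternation. Otherwise $S(y)$ has at most two elements, and non-alternation makes them consecutive in $S(x)$.

**Step 3. The derived map.** Define a graph $H'$ with vertices $m_A$. Whenever distinct $A,B$ are consecutive in some $S(x)$, join $m_A$ to $m_B$ by a chord of $D_{f(x)}$, using only one chord for each pair. By (L2), $H'$ is a simple plane graph.

Define $G'$ by replacing each vertex $x$ with a small graph $K_x$ whose vertices are the pairs $(x,A)$, $A\in S(x)$. It is a point if $|S(x)|=1$, a segment if $|S(x)|=2$, and otherwise a polygon in the order of $S(x)$. Attach the block over $A$ to $(x,A)$, from the outside. By (L1), $G'$ is a connected plane graph. We call the edges of the $K_x$ *sides*, and the other edges *old*.

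Let $f'(x,A)=m_A$. The map $f':G'\to H'$ collapses old edges and sends sides to chords.

**Step 4. The map $f'$ has no witness.** Suppose $r':T\to G'$ is a witness, and put $g'=f'\circ r'$.

For each side $(x,A_1)(x,A_2)$, choose edges $e_1,e_2$ over $A_1,A_2$ that are consecutive at $x$. Map this side, subdivided in four, to the path from $x$ that runs along $e_1$ and back, then along $e_2$ and back. Map old edges to themselves. The resulting map $j$ from the subdivided $G'$ to $G$ is drawable: within the sector between $e_1$ and $e_2$, push two fingers of the side just across their gates.

Let $r=j\circ r'$ on the subdivided $T$, with one change. If an edge of $T$ over a side ends in a leaf, omit the last return trip before that leaf. Then $r$ is drawable. Put $g=f\circ r$.

Let $t$ be an original vertex of $T$, with $g'(t)=m_A$. Let $T_t$ be the component of $(g')^{-1}(m_A)$ containing $t$, together with the adjoining halves of edges, without their midpoints. There is at least one such half, because $g'$ is non-constant on each component of $T$. Hence $m_A\in g(T_t)\subset A$. Fix $t^*\in T_t$ with $g(t^*)=m_A$, and a path in $T_t$ from $t$ to $t^*$.

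Take an obstructing loop $\lambda$ for $g'$ in the form of Lemma 2. Consider a step in which one point rests at $t$ and the other traverses $t_1t_2$. Replace it by the step in which one point rests at $t^*$ and the other travels through $t_1^*,t_1,t_2,t_2^*$. The sets $T_t$ and $T_{t_1}\cup t_1t_2\cup T_{t_2}$ are disjoint. So the new loop $\lambda^*$ is homotopic to $\lambda$ in $\{s\ne t\}$, and $W(v,\lambda^*)=W(v,\lambda)$ for every embedding $v$.

Write $g'(t_1)=m_B$ and $g'(t_2)=m_C$, so that $B,C\neq A$. Under $g$, the moving point goes from $m_B$ to $m_C$ inside $B\cup C$. If $B=C$, this path is contractible in $B$. Otherwise $B$ and $C$ meet at a vertex $w$, and both this path and the chord $g'(t_1t_2)$ lie in the simply connected set $B\cup C\cup D_w^\circ$, which misses $m_A$. Therefore $W(g,\lambda^*)=W(g',\lambda)$, and $g$ is obstructed. It is also non-constant on each component.

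Finally, if an endpoint of $A$ is plain for $f$, then $A$ has just one preimage, and $m_A$ is plain for $f'$ by (L1). Every non-leaf vertex of the subdivided $T$ is sent by $g$ to an endpoint of some $A$ with $m_A=g'(t)$ and $t$ not a leaf. Such an endpoint is therefore not plain. So $r$ is a witness for $f$, a contradiction.

**Step 5. If $f'$ is drawable, so is $f$.** Take a drawing of $f'$ in a thin neighbourhood $\Sigma(H')\subset\Sigma(H)$.

If $K_x$ is a polygon, then $f'(K_x)$ bounds a face of $H'$ inside $D_{f(x)}$, by (L3). The drawn copy of $K_x$ winds once round this face, with the same orientation as $K_x$ has in $G'$. All other edges therefore leave it on its outside. Since $G'$ is connected, nothing is drawn inside it.

Fix an edge $A=ww'$ of $H$, and let $D$ be the room of $m_A$ in $\Sigma(H')$. The gates of the chords in $D_w$ and in $D_{w'}$ lie on two disjoint arcs $L,L'\subset\partial D$. Each old edge in $D$ joins a vertex $(x,A)$ with $f(x)=w$ to one with $f(x)=w'$.

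Let $\Lambda$ be the union of $L$, the halves of sides in $D$ that end on $L$, and the regions cut off along $L$ by two such halves with a common vertex. These regions lie inside drawn polygons, so they are empty. Define $\Lambda'$ similarly. The sets $\Lambda,\Lambda'$ are disjoint and collapse onto $L,L'$, and their complement in $D$ is connected.

Let $\mathcal C$ consist of the cross-cut bounding a thin neighbourhood of $\Lambda$, and small circles round the remaining vertices over $w$. This system misses $\Lambda\cup\Lambda'$ and crosses each old edge exactly once. Counting crossings modulo 2, it separates $\Lambda$ and the vertices over $w$ from $\Lambda'$ and the vertices over $w'$.

We merge its components by a familiar argument for bipartite plane graphs (cf. [FK]). If $\mathcal C$ is disconnected, join two of its components by an arc that avoids $\Lambda\cup\Lambda'$ and the vertices, and meets $\mathcal C$ only at its ends. Among all such arcs, choose one with the fewest crossings with old edges.

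Suppose it crosses an old edge. Cut it at the crossing nearest to $\mathcal C$ along that edge, and lead both loose ends alongside the edge to $\mathcal C$. One of the two resulting arcs joins different components and has fewer crossings, which is impossible. So the arc crosses no edge. A band sum along it lowers the number of components and keeps all the stated properties of $\mathcal C$.

We end with a single cross-cut. A homeomorphism of $D$ fixing $L\cup L'$ carries it onto the part of the gate of $A$ in $D$. Doing this for every $A$ gives a drawing of the map $G'\to H$ that collapses each $K_x$ to $f(x)$. Deleting one side of each polygon and contracting the remaining sides gives a drawing of $f$.

**Step 6. Counting.** Let $f''$ be the reduction of $f'$. Its vertices over $m_A$ are the components of the graph formed by the edges over $A$. Hence $c_0(f'')\le c_1(f)$, with equality only if $f$ is injective on the edges at each vertex.

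The edges of the domain of $f''$ are the sides. By (L2), two distinct vertices over the same $w$ give rise to at most one common chord. Hence $c_1(f'')\le c_0(f)$, with equality only if every such pair has a common chord.

If either inequality is strict, then $f''$ is drawable by Step 4 and induction. So $f$ is drawable by Steps 1 and 5.

**Step 7. The case of equality.** If $f$ is injective on vertices, it is now an isomorphism preserving cyclic orders, and so it is drawable. We show that otherwise there is a witness.

Let $w$ have at least two preimages, one of them $x$. If $y$ and $z$ shared different chords with $x$, then (L3) would give $|S(y)\cap S(z)|\le1$, although $y$ and $z$ share a chord. So all vertices over $w$ share one chord. By (L2), exactly two edges at $w$ have several preimages.

Conversely, if an edge has several preimages, so do both its endpoints. The vertices and edges with several preimages therefore form disjoint cycles, with no plain vertices. Let $Z$ be one of them. Then $f^{-1}(Z)\to Z$ is a covering with at least two sheets.

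Suppose a component covers $Z$ with degree $d\ge2$. Let $s,t$ run round it, one edge apart. Then $W=\pm d$ in the image and $W=\pm1$ for embeddings, which gives a witness.

Otherwise $f^{-1}(Z)$ consists of at least two cycles, each mapped isomorphically to $Z$. Take a shortest path in $G$ between different cycles, say $C_1$ and $C_2$. Its image meets $Z$ only at its ends. So its first and last edges $e_1,e_2$ are mapped to the same side of $Z$.

Measure position along $Z$, and along the $C_i$, in edge lengths. Let $e_1$ be attached at position $0$ and $e_2$ at position $m$, where $1\le m\le|Z|$. Let the arc $I$ follow $e_1$ and then $C_1$ from $0$ to $m+1$. Let the arc $J$ follow $C_2$ from $-1$ to $m$ and then $e_2$. These arcs can be drawn disjointly in $\Sigma(G)$, spiralling if necessary.

Start with $s\in I$ slightly inside $e_1$ and $t\in J$ at $-1$, and move as follows.

1. The point $t$ moves to $1$, and then $s$ comes out to $0$.
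2. Both advance, one unit apart, until $t=m$.
3. The point $t$ steps into $e_2$, then $s$ moves to $m+1$, and then $t$ returns to $m$.
4. Both retreat, one unit apart, until $s=0$. Then $s$ steps back into $e_1$.

To compute $W$ in the image, make $Z$ the unit circle with equally spaced vertices by a homeomorphism of the plane, and deform the two excursions to be radial. The image points are then $e^\zeta,e^{\zeta'}$ for closed loops $\zeta,\zeta'$ with $|\operatorname{Im}(\zeta-\zeta')|<2\pi$. Thus $W=\operatorname{wind}(\zeta-\zeta')$.

The vector $\zeta-\zeta'$ makes a half turn at each overtaking. The two half turns have the same direction, because the excursions are on the same side of $Z$. So $W=\pm1$, while embeddings of $I\sqcup J$ give $0$. This is a witness. ∎

## 4. Proof of Theorem A

Condition $\mathrm{NC}_3$ supplies embeddings, but we need proper ones.

**Lemma 4.** *Let $V\subset Q^\circ$ be an open topological disc such that $u$ is non-constant on $V\setminus N$. Then $V\setminus N$ contains a polygonal cross on which every embedding sufficiently close to $u$ keeps opposite legs opposite.*

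*Proof.* We begin with an observation. Let $\ell$ be an affine function, and split the legs of an embedded cross into a low pair and a high pair. Suppose that $\ell$ is smaller at both low tips than anywhere on the high pair, and larger at both high tips than anywhere on the low pair. Then the low legs are not opposite. Otherwise, closing each pair with a segment would give two closed curves that cross exactly once.

Choose a segment in $V\setminus N$, identified with $[0,1]\times\{0\}$, and an affine function $\ell$, such that $h(s)=\ell(u(s,0))$ satisfies $h(0)=0$, $h(1)=1$ and $0<h<1$ in between. Take $\eta>0$ with
$$\min_{[1/2,1]}h>\eta,\qquad \max_{[0,1/2]}h<1-\eta .$$
Let $s_1<1/2$ be the last point where $h=\eta$. Let $s_2>1/2$ be the first point where $h=1-\eta$.

The cross has centre $(1/2,0)$. Its legs $b^-,b^+$ run straight to $(0,0)$ and $(1,0)$. The leg $a^-$ runs to $(s_2,\delta)$ and then to $(0,\delta)$. The leg $a^+$ runs to $(s_1,-\delta)$ and then to $(1,-\delta)$. Here $\delta>0$ is small and generic.

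For an embedding close to $u$, the observation applies with low pair $a^-,b^-$. It applies again with low pair $a^+,b^-$, if we stop these two legs when they first reach $s_1$ and the other two when they first reach $s_2$. So $b^-$ is opposite to neither $a^-$ nor $a^+$. Hence it is opposite to $b^+$. ∎

**Lemma 5.** *Let $u$ be $\mathrm{NC}_3$. Let $T\subset Q\setminus N$ be a properly embedded polygonal test graph that meets $\partial Q$ only in leaves. Then $u$ is approximable on $T$ by proper embeddings.*

*Proof.* An arc ending on another can be prolonged slightly across it, and crossings can be straightened by small perturbations. So the tangent condition in $\mathrm{NC}_3$ causes no difficulty below.

*Cross.* Prolong the legs disjointly to $\partial Q$. This gives two arcs crossing once. The approximations fix the four endpoints, so they preserve the cyclic order.

*Two triods.* Join a leaf of one to a leaf of the other, through a component of $Q^\circ\setminus T$ adjacent to both. The result consists of three arcs: one through both centres, and the two remaining legs.

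*Pierced circle.* Move the foot of one leg slightly along the circle. The two legs and the short piece between their feet form one arc. Split the rest of the circle into two arcs. Apply $\mathrm{NC}_3$, and slide the foot back alongside the image of the short piece. This shows that $u$ is approximable on every such pierced circle.

It remains to obtain properness. Let $z$ be the crossing point and $\tau$ the inner leg. If $u$ is constant on $\tau$, redraw its image as a tiny leg on the required side.

Otherwise, given $\varepsilon$, take an initial piece of $\tau$ on which $u$ is non-constant with oscillation below $\varepsilon$. Surround it by a thin disc $V\subset Q^\circ$ with $\operatorname{osc}_Vu<\varepsilon$. A piecewise linear homeomorphism $\psi$ supported in $V$ carries a neighbourhood of $z$ in $T$ onto the cross of Lemma 4. We may arrange that $\psi(T)$ misses $N$. If $v$ is a sufficiently close injective approximation of $u$ on $\psi(T)$, then $v\circ\psi$ is proper and within $2\varepsilon$ of $u$. ∎

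**Proof of Theorem A.** Clearly (d) implies (a), and (a) implies (b). Also (d) implies (c). Indeed, winding numbers are stable under small uniform perturbations, and a homeomorphism equal to the identity outside $Q$ is isotopic to the identity.

Assume (b) or (c), and fix a grid $\Gamma$ and $\varepsilon>0$. By Lemma 1, it suffices to approximate $u$ on $\Gamma$ within $\varepsilon$.

An absolutely continuous function on an interval takes almost every value finitely often, and has only countably many local extreme values. So we can cut the target $Q$ into rectangles of diameter less than $\varepsilon$, by lines with the following properties:

* only finitely many points of $\Gamma$ are mapped to the lines, and none of them is a crossing or an endpoint of $\Gamma$;
* at each such point, $u|_\Gamma$ passes from one side of the line to the other;
* $u(\Gamma)$ contains no intersection of two lines.

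Remove from $Q$ small squares around these intersections, disjoint from $u(\Gamma)$. At each endpoint $b$ of $\Gamma$, attach a small *outer room* outside $Q$, along a short gate containing $b$. The resulting surface is $\Sigma(H)$ for a simple plane graph $H$. Its other rooms are what remains of the rectangles.

Let $G$ be $\Gamma$ with its ends prolonged into the outer rooms. Call a point of $G$ *special* if it is an endpoint of $\Gamma$ or is mapped to a cutting line. Subdivide $G$ so that no vertex is special and each edge contains at most one special point. Sending each vertex to the room of its image under $u$ defines a map $f:G\to H$. Here points of an outer gate count as belonging to the inner room. The outer rooms correspond to plain vertices.

Suppose $f$ is drawable. Parametrise a drawing $v$ so that it crosses gates at the special points, and adjust it near the outer gates so that $v(b)=b$. Then $v(x)$ and $u(x)$ lie in the same rectangle for every $x\in\Gamma$, as required.

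Otherwise, Proposition 3 gives a witness $r:T\to G$. For a vertex $w$ of $H$, let $U_w$ be its room without the gates, except that outer gates are kept in the inner rooms. For an edge $A=ww'$, let $U_A$ be the union of $U_w$, $U_{w'}$ and the gate of $A$. These sets are contractible, and disjoint cells of $H$ have disjoint sets.

Both $u$ and $f$ send each cell $\sigma$ of $G$ into $U_{f(\sigma)}$, so they are homotopic through maps with this property. By Lemma 2, $u\circ r$ is obstructed.

Since $r$ is drawable, it is a uniform limit of proper embeddings that miss $N$. Only leaves are sent to the outer vertices. So we can take these embeddings to leave $Q^\circ$ only along terminal segments of legs, each crossing $\partial Q$ once. Being obstructed is an open condition. We therefore obtain such a properly embedded test graph $T\subset\mathbb R^2\setminus N$ on which $u$ is obstructed.

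This contradicts (c), which says that $u$ has the same winding numbers as the inclusion of $T$. It also contradicts (b): apply Lemma 5 to $T\cap Q$, and extend the approximations by the identity. ∎

## 5. Proof of Theorem C

By [DP, Lemmas 2.8 and 2.5], connectedness of the sets $F_q$ implies INV, and INV implies continuity outside an $\mathcal H^1$-null set $N$. So our standing assumptions hold, and it suffices to verify (c).

For $y\notin N$, we have $y\in F_q$ exactly when $u(y)=q$. In particular $F_q$ does not contain $\partial Q$, so if it does not disconnect $Q$, it does not disconnect the plane. For $q\notin Q$ we have $F_q=\{q\}$.

Fix $x\notin N$ and put $q=u(x)$.

*Claim.* If $D$ is a bounded polygonal region with $\partial D\cap N=\emptyset$ and $\overline D\cap F_q=\emptyset$, then $u(\partial D)$ has winding number zero about $q$.

Suppose not. Cut $D$ repeatedly by horizontal and vertical lines missing $N$. By additivity, we get nested pieces with non-zero winding number, shrinking to a point $P\in\overline D$. If $P\notin N$, continuity gives $u(P)=q$. If $P\in N$, the pieces are eventually rectangles with $P$ in their interior, so $q\in u_{\rm multi}(P)$. Either way $P\in F_q$, a contradiction. This proves the claim.

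Let $\gamma$ be a polygonal loop missing $F_q\cup N$, and let $k=\operatorname{wind}(\gamma-x)$. Let $S$ be a large square containing $Q$, $x$ and $\gamma$. Since $F_q$ is connected and contains $x$, the cycle $\gamma-k\,\partial S$ has winding number zero about every point of $F_q$. It is therefore an integer combination of boundaries of regions as in the claim. As $u$ is the identity on $\partial S$, we obtain
$$\operatorname{wind}(u\circ\gamma-u(x))=\operatorname{wind}(\gamma-x).\tag{1}$$

On $\mathcal D=\{(x,y)\in(\mathbb C\setminus N)^2:u(x)\ne u(y)\}$ define
$$\rho(x,y)=\frac{u(y)-u(x)}{y-x}\in\mathbb C\setminus\{0\}.$$
Then $\rho(x,y)\to1$ as $y\to\infty$, locally uniformly in $x$.

The set $\mathbb C\setminus F_{u(x)}$ is open and connected. So $y$ can be reached from a distant point by a polygonal path missing $F_{u(x)}\cup N$. Define $L(x,y)$ by continuing the principal logarithm of $\rho(x,\cdot)$ along this path. By (1), the value does not depend on the path.

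The function $L$ is continuous on $\mathcal D$. Indeed, for $(x',y')$ near $(x,y)$, use the same path followed by a short path from $y$ to $y'$ missing $N$. Since $u$ is continuous at $x$ and $y$, the function $\rho(x',\cdot)$ is uniformly close to $\rho(x,\cdot)$ on the first part and to $\rho(x,y)$ on the second.

Thus $\rho$ has a continuous logarithm on $\mathcal D$, which gives (c). Theorem A and [DP, Theorem A] complete the proof. ∎

## 6. When one curve suffices

In this section $u$ is NCL. Say that two paths *cross stably* if, in some affine coordinates and for some $a_1<b_1$ and $a_2<b_2$:

* the first lies in $\{a_1<y_1<b_1\}$ and joins $\{y_2<a_2\}$ to $\{y_2>b_2\}$;
* the second does the same with the indices exchanged.

This condition is open, and it forces the paths to meet.

**Lemma 6.**

1. *The map $u$ is approximable on any finite disjoint union of polygonal arcs in $Q\setminus N$, each meeting $\partial Q$ at most in one endpoint.*
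2. *Let $\alpha,\beta$ be disjoint polygonal arcs missing $N$, with $\beta\subset Q^\circ$. Suppose $\alpha\cap Q$ is an arc meeting $\partial Q$ at most in its endpoints. Then $u|_\alpha$ and $u|_\beta$ do not cross stably.*

*Proof.* (1) The arcs lie on a single arc in $Q\setminus N$. To build it, visit those that touch $\partial Q$ in cyclic order. Descend along one to its boundary point, run just inside $\partial Q$ to the next, climb alongside it to its free end, and descend along it. Then join the interior arcs successively to the free starting end.

(2) Join an endpoint of $\alpha\cap Q$ to an endpoint of $\beta$ to form one arc. Apply NCL, and extend by the identity on $\alpha\setminus Q$. This gives disjoint approximations of the two paths. ∎

**Proof of Theorem B(i).** Let $\mathcal R$ be the set of $x\in Q^\circ\setminus N$ such that $\det Du(x)\neq0$ and
$$\frac{u(x+\varrho y)-u(x)}{\varrho}\longrightarrow Du(x)y\quad\text{in }W^{1,1}_{\rm loc}\text{ as }\varrho\to0 .$$
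It contains almost every point of $Q$ where $\det Du\ne0$. For $x\in\mathcal R$ we have $u(x)\in Q^\circ$, since otherwise the limit would take values in a half-plane.

We claim that *no other point of $Q\setminus N$ has the same image as $x\in\mathcal R$.* Otherwise there is a polygonal arc $\beta\subset Q^\circ\setminus(N\cup\{x\})$ on which $u$ is non-constant and starts at the value $u(x)$.

Use the target coordinates $Du(x)^{-1}(\,\cdot-u(x))/\varrho$, and stop $\beta$ when its image first leaves $(-1,1)^2$. Along a sequence $\varrho\to0$ it leaves through the same side, say the right one. Along a subsequence, for almost every $t\in(1/3,2/3)$, the segments $x+\varrho(\{t\}\times[-3,3])$ miss $N$, and their images converge uniformly to $\{t\}\times[-3,3]$. For small $\varrho$ these segments miss $\beta$. This contradicts Lemma 6(2) and proves the claim.

Now fix a grid $\Gamma$. We first move its crossings into $\mathcal R$. By (i), $u$ is constant off $N$ on each component of $Q^\circ\setminus\overline{\mathcal R}$. From a crossing $z$, take a polygonal arc in $Q^\circ\setminus N$ to a point with a different image, avoiding the other crossings. It must meet $\overline{\mathcal R}$, and $u$ is constant on it up to the first such point.

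A thin disc around this initial piece meets $\mathcal R$, and $u$ has arbitrarily small oscillation on it. Move $z$ into $\mathcal R$ by a piecewise linear homeomorphism supported in the disc, and perturb the graph off $N$. Do this for each crossing. It now suffices to approximate $u$ on the new graph, still called $\Gamma$, whose crossings $z_i$ lie in $\mathcal R$.

Choose small disjoint open stars $S_i\subset\Gamma$ about the $z_i$, with $\operatorname{osc}_{S_i}u<\varepsilon$. By the claim and compactness, there are disjoint closed discs $B_i\subset Q^\circ$, centred at $u(z_i)$ and of radius less than $\varepsilon$, with $u(\Gamma\setminus S_i)\cap B_i=\emptyset$. Remove from $\Gamma$ smaller open stars whose closures are mapped into the interiors of the $B_i$.

Lemma 6(1) applies to what remains. Take an approximation $v$ within $\varepsilon$, so close that $v^{-1}(B_i)\subset S_i$ and the four loose ends near $z_i$ are mapped into $B_i$. On each leg of $S_i$, let $a$ be the point farthest from $z_i$ with $v(a)\in B_i$. Define $v$ anew between $z_i$ and $a$, as the radius from $u(z_i)$ to $v(a)$. The result is an embedding of $\Gamma$ within $2\varepsilon$ of $u$, and Lemma 1 applies. ∎

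**Proof of Theorem B(ii).** By Youngs' theorem ([Y]; see [DP, §1.1] for this form), a continuous map $Q\to Q$ with connected fibres that fixes $\partial Q$ pointwise is a uniform limit of homeomorphisms fixing $\partial Q$. So it suffices to show that the fibres are connected.

Suppose $u^{-1}(q)$ is covered by disjoint bounded open sets $U_1,U_2\subset\mathbb R^2$ and meets both. The degrees of $u$ at $q$ on these sets add up to $1$, so assume that the degree on $U_1$ is non-zero. Take a small square $B$ centred at $q$ with $u^{-1}(B)\subset U_1\cup U_2$. Use target coordinates in which $B=[-4,4]^2$.

Start a polygonal arc $\beta\subset Q^\circ\setminus N$ at a point of $U_2$ where $|u|<1/4$, and stop it when its image first leaves $(-1,1)^2$, say through the right side. It stays in $U_2$.

Choose a piecewise linear map $g$ with $|g-u|<1/10$, equal to the identity outside $Q^\circ$, and with $g(Q^\circ)\subset Q^\circ$. For a generic segment $\sigma$ close to $\{1/2\}\times[-3,3]$, the set $g^{-1}(\sigma)\cap U_1$ is a compact 1-manifold. An arc of it with both ends over the same endpoint of $\sigma$ contributes zero to the degree. So some component $\alpha$ joins preimages of the two different endpoints.

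The parts of $\alpha$ outside $Q^\circ$ are terminal segments of $\sigma$. After a small perturbation off $N$, the arcs $\alpha,\beta$ contradict Lemma 6(2). ∎

**Proof of Theorem B(iii).** We first show that for each $\eta>0$ there is a grid with $\operatorname{diam}u(\partial R)<\eta$ for every cell $R$.

Write $|Du|\le M+\psi$, with $M$ constant and $\|\psi\|_2$ small. Cut $Q$ into horizontal strips of width $\delta$, and choose in each a grid line on which $\int\psi^2\le\|\psi\|_2^2/\delta$. Do the same vertically. The image of each cell side in the grid has length at most $2\delta M+\sqrt2\|\psi\|_2$, and $u$ is the identity on $\partial Q$. Taking $\delta$ small gives the required grid.

Next, we show that on any cell $R$ of any grid, $u_1\le\max_{\partial R}u_1$ off $N$. Suppose instead that
$$\max_{\partial R}u_1<t-\eta<t+\eta<u_1(y)\qquad\text{for some }y\in R^\circ\setminus N .$$
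Take a second grid, as above, for this $\eta$. Mark the cells on whose boundary $u_1$ takes the value $t$. Marked cells do not touch the left or right side of $Q$.

No chain of touching unmarked cells joins the left side to the right side, since the sign of $u_1-t$ on their boundaries would be constant. By planar duality, a chain of marked cells, consecutive ones sharing a side, joins the bottom to the top. Their sides contain a cross-cut $\alpha$, lying in the second grid, on which $|u_1-t|<\eta$.

This cross-cut misses $\partial R$, and hence misses $R$. Prolong it vertically outside $Q$. Join $y$ within $R^\circ\setminus N$ to a point where $u_1<t-\eta$. These two arcs contradict Lemma 6(2).

The same argument applies to $-u_1$ and $\pm u_2$. With the first step, this shows that $u|_{Q\setminus N}$ is uniformly continuous. Redefine $u$ on $N$ to make it continuous, keep the same set $N$, and apply (ii). ∎

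## 7. Two curves do not suffice

We finish the proof of Theorem B with a variant of the example in [CPR, §3].

Rescale $Q$ to $[-10,10]^2$. Put
$$O=[-3,3]\times[0,6],\qquad \Theta=(-1,1)\times[0,4),\qquad \Omega=(Q\setminus O)\cup\Theta,\qquad o=(0,3).$$
Let $g$ be the identity on $Q\setminus O$, and on $\Theta$ let
$$g(x,y)=\begin{cases}((1-y)x,\;y),&0\le y\le1,\\ (0,\;y),&1\le y\le2,\\ (0,\;1+\|(x,y)-o\|_\infty),&2\le y<4.\end{cases}$$
This map is locally Lipschitz on $\Omega$, with bounded gradient.

The set $Q\setminus\Omega$ is a closed polygonal disc. Composing a radial cavitation with a piecewise linear homeomorphism gives a homeomorphism $c:Q\setminus\{0\}\to\Omega$ that fixes $\partial Q$ and satisfies $|Dc(z)|\le C/|z|$. Thus $u=g\circ c$ lies in $W^{1,p}$ for all $p<2$, with $N=\{0\}$.

On the boundary of a small square centred at $o$, the map $g$ is constant and differs from $g(o)$. So (c) fails, and $u$ is not NC.

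Let $\Gamma$ be a union of curves allowed in $\mathrm{NC}_2$, and put $K=c(\Gamma)$. We must approximate $g|_K$ by injections. After a small perturbation, we may assume $o\notin K$.

Let $\Delta=(-1,1)\times[1,4)$ and $I=(-1,1)\times\{1\}$. Since $\Gamma\cup\{0\}$ does not separate the plane, there is a polygonal arc $\pi\subset\Delta\setminus K$ from $o$ to a point $(a,1)$, meeting $I$ only there.

Introduce coordinates $(\theta,\tau)\in(\mathbb R/8\mathbb Z)\times[0,2)$ on $\Delta\setminus\{o\}$.

* For $y\le2$, let $(\theta,\tau)=(x,y-1)$.
* For $y\ge2$, let $\tau=2-\|(x,y)-o\|_\infty$. Let $\theta$ be the counterclockwise arclength position of the radial projection from $o$ to $\partial([-1,1]\times[2,4])$, with $\theta=x$ on the bottom side.

Then $g=(0,\,2-|1-\tau|)$.

On the simply connected set $\Delta\setminus\pi$, the coordinate $\theta$ has a real lift. Normalise it so that on $I$ it equals $x$ for $x<a$. It then equals $x-8$ on $I$ for $x>a$. Put $\vartheta=(\theta+4)/M$, with $M$ so large that $|\vartheta|<1$ on $K\cap\Delta$. Note that $\vartheta\ne0$ where $\tau\le1$.

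For small $\delta>0$, define on $K\cap\Delta$
$$\Phi=\begin{cases}\big(\vartheta-2\operatorname{sgn}\vartheta,\;1+\tau/(1-\delta)\big),&\tau\le1-\delta,\\ (-\vartheta,\;3-\tau),&\tau\ge1.\end{cases}$$
For $1-\delta\le\tau\le1$, let $\Phi$ join these values along the upper half-ellipse with centre $(-\operatorname{sgn}\vartheta,2)$, horizontal semi-axis $1-|\vartheta|$ and vertical semi-axis $\delta(1-|\vartheta|)$. The image lies in three disjoint columns joined by disjoint arches, and $\Phi$ is continuous and injective.

Put $v=(\delta\Phi_1,\Phi_2)$. On $K\cap I$ we have $v(x,1)=(\kappa(x),1)$, where $\kappa$ is strictly increasing and $|\kappa|<2\delta$. Extend $\kappa$ continuously to $[-1,1]$ with the same properties. Define
$$v(x,y)=\big((1-y)x+y\kappa(x),\,y\big)\quad\text{on }(-1,1)\times[0,1],$$
and let $v$ be the identity on $Q\setminus O$.

Then $v$ is continuous and injective on $K$, fixes $K\cap\partial Q$, and satisfies $|v-g|\le4\delta$. Hence $u$ is $\mathrm{NC}_2$. ∎
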